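\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\bf C}}\def\Z{{\bf Z}}\def\F{{\bf F}}\def\p{{\bf P}}
\def\O{{\cal O}}\def\K{{\cal K}}\def\D{{\cal D}}
\def\Hom{{\bf Hom}}\def\Hilb{{\bf Hilb}}\def\Map{{\rm Map}}
\def\re{{\rm Re}\,}\def\a{\alpha}\def\b{\beta}\def\g{\gamma}
\def\om{\omega}\def\ve{\varepsilon}\def\la{\langle}\def\ra{\rangle}
\newcommand{\st}[2]{\medskip\noindent{\bf #1} : {\itshape #2}\medskip}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1} :}
\def\dm{\textit{Proof} : }

\begin{document}

\centerline{\Large\bf Rational curves on homogeneous varieties:}
\centerline{\Large\bf from irreducibility to the exact connectivity}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $G$ be a simple, simply connected complex algebraic group, $P$ the parabolic subgroup defined by a set $I$ of nodes of the Dynkin diagram, and $X=G/P$. An effective class of curves on $X$ is a family $d=(d_i)_{i\in I}$ of non-negative integers. J.F. Thomsen [T], B. Kim and R. Pandharipande [KP] and N. Perrin [P] proved that the smooth scheme $\Hom_d(\p^1,X)$ is connected, and Perrin proved that it is not empty. The irreducibility of the Hilbert scheme $\Hilb(d,X)$ of smooth rational curves follows ([P], Th\'eor\`eme 1). In topological terms, the inclusion
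$$\Hom_d(\p^1,X)\subset\Map_d(S^2,X)$$
into the space of continuous maps is a bijection on $\pi_0$. We determine how far this extends to the higher homotopy groups. Let $n(X,d)$ be the smallest integer $n$ with $\pi_n(\Map_d,\Hom_d)\neq0$, so that the inclusion is $(n-1)$-connected and not $n$-connected.

\st{Theorem 1}{Let $X$ have Picard number one and let $d\geq0$.

(i) If $X$ is not the adjoint variety $G_2/P_2$, then
$$n(X,d)=s\,(d+1),$$
where $s+2$ is the smallest integer $l>2$ such that $\pi_l(X)\neq0$.

(ii) If $X=G_2/P_2$, then $n(X,d)=4d/3+1$ when $3$ divides $d$, and $n(X,d)=4\lceil d/3\rceil$ otherwise.}

If the node of $P$ is not an end of the diagram, then $s=2$. The other values are as follows, with Bourbaki's numbering.
$$\begin{array}{c|cccccc}
X&\p^n&Q^n\ (n\geq3)&LG(n,2n)&OG(n,2n)\ (n\geq4)&F_4/P_1&F_4/P_4\\ \hline
s&2n-1&n-2&1&4&3&6
\end{array}$$
$$\begin{array}{c|cccc}
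X&E_n/P_2&E_n/P_1,\ E_6/P_6&E_7/P_7&E_8/P_8\\ \hline
s&4&6&8&10
\end{array}$$

\st{Theorem 2}{Let $X$ have Picard number at least two and let all $d_i\geq1$. Put
$$n_0=\min_{i\in I}n(G/P_i,d_i),\qquad n_1=\min_{i\neq j}\,(d_i+d_j+1).$$

(i) If $n_0\leq n_1$, then $n(X,d)=n_0$. Otherwise $n(X,d)\geq n_1$.

(ii) If $I$ contains no end of the diagram, then $n(X,d)=2\min d_i+2$.}

We do not obtain the exact value when $n_0>n_1$ and $I$ contains an end. In that case $n(X,d)$ can be equal to $n_1$ (Remark 2).

For the Hilbert scheme, let $r$ be the smallest dimension of an orbit $Px\subset X$ such that $x$ and the base point have distinct images in every $G/P_i$, $i\in I$. If $I$ consists of one long root, $r$ is the index of $X$ minus one. If all $d_i\geq2\dim X$, we put $r=\dim X$ instead.

\st{Corollary}{Let all $d_i\geq1$ and $r\geq3$. The natural map from $\Hilb(d,X)$ to the homotopy quotient of $\Map_d(S^2,X)$ by $PGL_2$ is $(\min(n(X,d),2r-4)-1)$-connected. This is best possible if $n(X,d)\leq2r-4$.}

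The comparison of holomorphic and continuous maps goes back to G. Segal [S] for $\p^n$. It was extended by M. Guest [Gu] to certain flag varieties of type $A$, by F. Kirwan [Ki] to Grassmannians, and by C. Boyer, J. Hurtubise, B. Mann and R.J. Milgram [BHMM], following J. Gravesen [Gr], to all $G/P$. The general result ([BHM], Theorem B) is a bound $n(X,d)\geq c_0\min d_i-c_1$, where $c_0>0$ and $c_1$ depend on $X$. It is not sharp: for $\p^n$ that method gives $c_0=1$. We use it only in the following form, which also holds for $G$ semisimple:
$$n(X,d)\to\infty\quad\hbox{when}\quad\min d_i\to\infty.\leqno{\rm(S)}$$
To our knowledge, sharp ranges were available only for projective spaces and Grassmannians, through the homology computations of [CCMM] and [MM]. For recent work on these spaces see [BV] (Lagrangian and orthogonal Grassmannians) and [BEMSV] (complete flags).

The proof starts from a step of Euclid's algorithm. It identifies the based curves of one degree, up to homotopy, with a level set of a function $\chi$ on the based curves of the next degree. For $G/B$ this is an isomorphism of J. Kamnitzer, K. Pham and A. Weekes [KPW]. The function $\chi$ is a sum of residues, so the relative homology can be studied pole by pole, using the principal parts of [Gr] and [BHMM]. Most principal parts contribute nothing, because a one-parameter group translates $\chi$. This is a topological form of a device familiar for Whittaker functions (see [FGV]). The others are controlled by the dimension formula of I. Mirkovi\'c and K. Vilonen [MV].

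\bigskip
\centerline{\bf THE TOPOLOGY OF THE SCHEME OF MORPHISMS}
\bigskip

Fix $T\subset B\subset P$. Let $N$ and $N^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup $B^-$. We write $\a_j$, $\om_j$, $\om_j^\vee$ for the simple roots, fundamental weights and fundamental coweights, $\rho=\sum\om_j$, and $x_\g:\C\to U_\g$ for the root subgroups. Coweights act through the adjoint group. Let $L$ be the Levi subgroup of $P$, let $R_I$ be the set of positive roots which are not roots of $L$, and let $U$ be generated by the $U_{-\g}$, $\g\in R_I$. The open cell is $X^\circ=Ux_0\simeq U$, where $x_0=P/P$.

For $i\in I$, let $p_i$ and $q_i$ be the coordinates of weights $\om_i$ and $\om_i-\a_i$ on the representation with highest weight vector $v_i$ of weight $\om_i$. Then $X^\circ$ is the locus where no $p_i$ vanishes. If a root $\b$ is congruent to $\a_i$ modulo the root lattice of $L$, the coordinate $y_\b:U\to\C$ along $U_{-\b}$ is a homomorphism. We put $y_i=y_{\a_i}=q_i/p_i$.

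Let $\ve_i$ be the basis of the group of classes, $|d|=\sum d_i$ and $c(d)=c_1(X)\cdot d$. Let $M_d$ be the scheme of morphisms $f$ of class $d$ with $f(\infty)=x_0$. It is smooth of pure dimension $c(d)$, since $T_X$ is globally generated. Unless coefficients are specified, homology and cohomology are taken in an arbitrary local system.

\hd{Remark 1} Evaluation at $\infty$ makes $\Hom_d$ and $\Map_d$ into bundles over $X$, with fibres $M_d$ and a component $\Omega^2_dX$ of the double loop space. So $n(X,d)$ can be computed on the pair $(\Omega^2_dX,M_d)$.

\section{Principal parts and the Hilbert scheme}

An element of $M_d$ is written $f=u(t)x_0$, with $u\in U(\C(t))$ and $u(\infty)=1$. A \textit{pole} of $f$ is a point mapped outside $X^\circ$. Its \textit{weight} $m=(m_i)$ is given by the orders of vanishing of the $p_i$. After translating the pole to $0$, its \textit{principal part} is the class of $u$ in $U(\O)\backslash U(\K)$, where $\O=\C[[t]]$ and $\K=\C((t))$. The principal parts of weight $m$ form a variety $F_m$, identified with the set of $f\in M_m$ whose only pole is $0$. The groups $L(\O)$ and $\om_j^\vee(\O^\times)$ act on $F_m$ by conjugation.

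A based morphism is determined by its principal parts, and these can be prescribed freely ([Gr], [BHMM]). Thus the fibres of $M_d\to\prod{\rm Sym}^{d_i}\C$ are products of varieties $F_m$. Likewise, the space of morphisms with poles in a disjoint union of two open sets is the product of the spaces attached to these sets.

\st{Lemma 1}{(i) One has $\dim F_m\leq c(m)-|m|$.

(ii) Let $i\in I$, $\Gamma\subset R_I$ and $\kappa\in{\bf Q}$ satisfy $\la\rho,\g^\vee\ra\geq\kappa\la\om_i,\g^\vee\ra$ for all $\g\in\Gamma$. If every point of a subvariety $Z\subset F_m$ is represented by a product $u$ of elements of the $U_{-\g}(\K)$, $\g\in\Gamma$, then $\dim Z\leq c(m)-\kappa m_i$.

(iii) Let moreover $\b\in R_I$ satisfy $\la\om_i,\b^\vee\ra=1$ and $\la\rho,\b^\vee\ra\leq\kappa$. If the points of $Z$ are represented by $x_{-\b}(a/t)u$, with $a\in\C$ and $u$ as in (ii), then $\dim Z\leq c(m)-\kappa m_i+\kappa-\la\rho,\b^\vee\ra$.}

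\dm Let $B'\subset P$ be the Borel subgroup with $B'\cap L=B^-\cap L$. Let $N'$ be its unipotent radical and $\rho'$ its half-sum of roots. Then $\rho+\rho'=c_1(X)$, and $U$ lies in the opposite group $N'^-$. Each $u\in U(\K)$ lies in $G(\O)t^{-\mu}N'(\K)$ for a unique coweight $\mu$, and the weight of $u$ is $m_i=\la\om_i,\mu\ra$. In the affine Grassmannian, the intersection of the $N'(\K)$-orbit of $t^\mu$ with the $N'^-(\K)$-orbit of the origin is empty or of dimension $\la\rho',\mu\ra$ ([MV], [BFGM]). Using $u\mapsto u^{-1}$, we see that the part of $F_m$ with given $\mu$ has dimension at most
$$\la\rho',\mu\ra=c(m)-\la\rho,\mu\ra.$$

Let $\lambda$ be a weight with $\la\lambda,\g^\vee\ra\geq0$ on $\Gamma$, and let $v$ be an extremal vector of weight $-\lambda$ in an irreducible representation. For $g\in G(\O)t^{-\mu}N'(\K)$, the vector $gv$ has a pole of order at least $-\la\lambda,\mu\ra$. In case (ii) we have $uv=v$, so $\la\lambda,\mu\ra\geq0$. In case (iii) the pole of $x_{-\b}(a/t)v$ has order at most $\max(0,-\la\lambda,\b^\vee\ra)$, so $\la\lambda,\mu\ra\geq\min(0,\la\lambda,\b^\vee\ra)$. Taking for $\lambda$ a positive multiple of $\rho-\kappa\om_i$ gives (ii) and (iii). Taking $\Gamma=R_I$ and $\lambda=\rho-\sum_{i\in I}\om_i$ gives (i).

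\medskip
Apply (ii) with $\Gamma=R_I\setminus\{\a_i\}$ and $\kappa$ slightly larger than $1$, or (i) if $m_i=0$. For $m\neq0$ we get
$$\dim\{u\in F_m:\ y_i(u)\hbox{ is regular}\}\leq c(m)-m_i-1.\eqno(1)$$

\st{Proposition 1}{If all $d_i\geq1$, the morphisms which are not embeddings have codimension at least $r-2$ in $\Hom_d(\p^1,X)$.}

\dm Let $r_f$ be the number of summands of positive degree of $f^*T_X$. For given points $x\neq x'$, each of the conditions $f(x)=f(x')$ and $df(x)=0$ lowers the dimension of the tangent space at $f$ by at least $r_f$. Letting the points vary proves the claim on the open set where $r_f\geq r$. The differential of the evaluation at $(x,x')$ has rank $\dim X+r_f$, and its image contains the tangent space to the $G$-orbit of $(f(x),f(x'))$. Taking $x,x'$ general, we find $r_f\geq r$ for every $f$, with the first definition of $r$.

Now let all $d_i\geq2\dim X$. We must bound the locus $r_f<\dim X$. A section of $f^*\Omega_X$ is an element of ${\rm Lie}(G)$ lying in the nilradical of the stabiliser of every $f(t)$. If it is non-zero, choose a Borel subgroup $B_1$ whose nilradical contains it. Then $f(\p^1)$ avoids the open $B_1$-orbit. After a general reparametrisation, $f(\infty)$ lies in the orbit containing the generic point of the curve. Translate $f(\infty)$ to $x_0$, and conjugate by $P$ so that $B_1\cap L=B^-\cap L$. Since $B_1\neq B^-$, the orbit $(B_1\cap U)x_0$ lies in some $\{q_i=0\}$. By (1), the morphisms into $\{q_i=0\}$ have codimension at least $d_i$ in $M_d$. The translates of this hyperplane depend on at most $\dim X$ parameters, so our locus has codimension at least $\dim X$.

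\hd{Application : proof of the Corollary} By Proposition 1, the inclusion of the embeddings in $\Hom_d$ is $(2r-5)$-connected. The embeddings form a principal $PGL_2$-bundle over $\Hilb(d,X)$. The homotopy sequence of a triple gives both assertions.

\section{Raising the degree}

\subsection{The sum of residues}

Fix $i\in I$. For $f\in M_d$, let $\chi_i(f)$ be the coefficient of $1/t$ in the expansion of $y_i(f)$ at infinity. It is the sum of the residues of $y_i(f)$. The group $\om_i^\vee(\C^*)$ scales $\chi_i$ with weight $-1$. Put $A_i=\{\re\chi_i>0\}$. For a subset $Z$ of $M_d$ or of $F_m$, put $Z^-=Z\cap\{\re\chi_i\leq0\}$. Poincar\'e duality gives
$$H_l(M_d,A_i)\simeq H_c^{2c(d)-l}(M_d^-).$$
Let $\nu_i(d)$ be the smallest $l$ for which this group is non-zero for some local system.

\hd{Definition} A stratum $\Sigma\subset M_d$ \textit{contributes in degree $l$} if $H_c^{2c(d)-l}(\Sigma^-)\neq0$. A locally closed set $Z\subset F_m$ has \textit{cost at least $l$} if $H^b_c(Z^-)=0$ for all $b>2c(m)-2-l$ and all local systems on $Z$.

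\st{Lemma 2}{Stratify each $F_m$ by pieces stable under $\om_i^\vee(\C^*)$, and stratify $M_d$ by the list of the pieces containing the principal parts. A stratum contributes only in degrees at least equal to the sum of the costs of its pieces.}

\dm Fix the positions of the poles, say $e$ in number. We obtain products $Z_1\times\cdots\times Z_e$, on which $\chi_i$ is the sum of the residues $z_a$. The complement of $\prod Z_a^-$ in $(\prod Z_a)^-$ is filtered by the first index $a$ with $\re z_a>0$. By scaling the factor $Z_a$, each layer becomes a product with the interval $(0,1]$, so it has no compactly supported cohomology. Hence
$$H_c^*\big((\textstyle\prod Z_a)^-\big)=H^*_c(\textstyle\prod Z_a^-).\eqno(2)$$
Now apply the Leray spectral sequence to the successive projections of this product, and then to the projection to the space of positions, which has real dimension $2e$.

\st{Lemma 3}{Let $\delta_1,\dots,\delta_k$ ($k\geq0$) be roots of $L$ such that each $\b_a=\a_i+\delta_a$ is a root and no $\b_a+\delta_b$ is a root. Let $W_m\subset F_m$ be the locus where $y_{\b_1},\dots,y_{\b_k}$ are regular. Let $W_m^0$ and $W_m^1$ be the parts of $W_m$ where $y_i$ is regular and where it has a simple pole. If $\dim W^e_m\leq c(m)-h$, then $W_m^e$ has cost at least $2h-2+e$. The rest of $F_m$ is a union of pieces of infinite cost.}

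\dm Stratify $F_m\setminus W_m$ by the first $a$ such that $y_{\b_a}$ has a pole, and by the order $o$ of this pole. Conjugation by $x_{\delta_a}(zt^{o-1})$, $z\in\C$, fixes $y_{\b_1},\dots,y_{\b_k}$. It adds to $\chi_i$ a non-zero constant times $z$ times the leading coefficient of $y_{\b_a}$. So the piece is a product $\C\times Z$, with $\chi_i$ as first coordinate. Its cost is infinite, because a closed half-plane has no compactly supported cohomology. On the part of $W_m$ where $y_i$ has a pole of order $o\geq2$, the same argument applies with $\om_i^\vee(\exp(zt^{o-1}))$.

The bound for $W_m^0$ follows from its dimension. Finally $W_m^1\simeq\C^*\times(W^1_m\cap\{\chi_i=1\})$. The set $\{z\in\C^*:\re z\leq0\}$ is homeomorphic to ${\bf R}\times[0,1]$, so it has compactly supported cohomology only in degree one.

\st{Proposition 2}{(i) One has $\nu_i(d)\geq d_i$.

(ii) If $\la\a_i,\a_j^\vee\ra=-1$ for some $j\notin I$, then $\nu_i(d)\geq2d_i$.}

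\dm For (i) take $k=0$. By (1), $W_m^0$ has cost at least $2m_i$. By Lemma 1 (i), $W^1_m$ has cost at least $2|m|-1\geq m_i$. For (ii) take $k=1$ and $\delta_1=\a_j$. The reflection $s_j$ exchanges $\a_i$ and $\b_1$ and is represented in $L$. So (1) gives $\dim W_m\leq c(m)-m_i-1$, and $F_m$ has cost at least $2m_i$. We conclude by Lemma 2.

\subsection{Euclid's algorithm}

Say that a morphism $f:\C\to X$ has degree $d$ if each polynomial $p_j(f)$, computed on a nowhere vanishing polynomial lift, has degree $d_j$. Every element of $U(\C(t))$ is uniquely the product of an element of $U(\C[t])$ and an element equal to $1$ at infinity. So the $U(\C[t])$-orbit of $f$ contains a unique point $[f]\in M_d$, which depends algebraically on $f$.

Let $\sigma_a(t)$ be the element of the subgroup $SL_2(\C[t])$ attached to $\a_i$ which acts by
$$(p_i,q_i)\mapsto((t-a)p_i-q_i,\ p_i).$$
It fixes $p_j$ for $j\neq i$.

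\st{Proposition 3}{The map $(f,a)\mapsto[\sigma_af]$ is a homotopy equivalence from $M_d\times\C$ to $\{\chi_i=1\}\subset M_{d+\ve_i}$. It is an isomorphism if $P=B$.}

\dm Take the $p_j$ monic. The group $U'=\ker y_i$ fixes $q_i$ and all the $p_j$. The morphism $\sigma_af$ has degree $d+\ve_i$, and $y_i(\sigma_af)=1/t+O(t^{-2})$. Hence $[\sigma_af]=u\sigma_af$ with $u\in U'(\C[t])$, and $\chi_i=1$ at this point.

Conversely, if $\chi_i(g)=1$, then $q_i(g)$ is monic of degree $d_i$. There is a unique $a$ such that $(t-a)q_i(g)-p_i(g)$ has degree less than $d_i$. We send $g$ to $([\sigma_a^{-1}g],a)$, and the normalising factor again lies in $U'(\C[t])$.

One composite is $(f,a)\mapsto([\sigma_a^{-1}u\sigma_af],a)$. Replacing $u$ by $\exp(\tau\log u)$, $0\leq\tau\leq1$, does not change the $p_j$, and gives a homotopy to the identity. The other composite is treated in the same way. If $P=B$, then $\sigma_a$ normalises $U'(\C[t])$, so both composites are the identity.

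\hd{Application : irreducibility and fundamental group} We have $\{\chi_i\neq0\}\simeq\C^*\times\{\chi_i=1\}$, so $A_i\subset M_{d+\ve_i}$ is homotopy equivalent to $M_d$. By Proposition 2, $H_0(M_{d+\ve_i},A_i)=0$. Since $M_0$ is a point, every $M_d$ is non-empty and connected, which recovers the result of [P]. The dense Zariski open set $\{\chi_i\neq0\}$ gives a surjection $\Z\times\pi_1(M_d)\to\pi_1(M_{d+\ve_i})$. So all the groups $\pi_1(M_d)$ are abelian.

For a map of connected spaces with abelian fundamental groups, connectivity is detected by homology with local coefficients: apply the Hurewicz theorem to the universal cover of the target. Thus $n(X,d)$ is the first degree in which some $H_l(\Omega^2_dX,M_d)$ is non-zero.

\medskip
Let $\D(X)$ be the space of continuous maps from the closed unit disc to $X$ which send the boundary into $X^\circ$. Let $M'_d\subset M_d$ be the set of morphisms with poles in the open disc. Rescaling $t$ shows that $M'_d\subset M_d$ is a homotopy equivalence, compatible with $A_i$. As $X^\circ$ is contractible, the restriction $M'_d\to\D_d(X)$ is a model for $M_d\to\Omega^2_dX$.

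\st{Proposition 4}{The map $S_i:M_d\to M_{d+\ve_i}$, $f\mapsto[\sigma_{1/2}f]$, is compatible up to homotopy with a homotopy equivalence $\Omega^2_dX\to\Omega^2_{d+\ve_i}X$.}

\dm Since $M_d$ has the homotopy type of a finite complex, we may let $f$ vary in a compact set. Replace $f(t)$ by $f(t/\lambda)$ with $\lambda>0$ small. Then $S_if$ has its poles near $0$ and $1/2$. By contracting the normalising factor, it is homotopic in $\D(X)$ to $\sigma_{1/2}f$. A uniformly small homotopy deforms $f$ to a map $\varphi$ equal to $x_0$ on the annulus $1/4\leq|t|\leq1$. Now $\varphi\mapsto\sigma_{1/2}\varphi$ is a homeomorphism from the space of such maps to the space of maps equal to $\sigma_{1/2}(t)x_0$ on this annulus. Both spaces are equivalent to $\D(X)$, because restriction to the annulus is a fibration with contractible base.

\medskip
Starting from $d$, raise the coordinates one at a time so that all tend to infinity. By (S) and Proposition 4, the telescope of the maps $S_i$ is equivalent to $\Omega^2_dX$. By Proposition 3, the step from $d'-\ve_i$ to $d'$ has relative homology $H_*(M_{d'},A_i)$. In particular
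$$n(X,d)\geq\hbox{the minimum of the $\nu_i(d')$ over all the steps.}\eqno(3)$$
We write $\Omega$ for the telescope.

\section{Varieties of Picard number one}

Here $I=\{i\}$, and we omit the index $i$ from $\chi$ and $A$. We put $C_l^D=H_l(M_D,A)$. We take for $s$ the integer listed in the introduction; its description by homotopy groups is the case $d=0$ of the theorem. The varieties $B_n/P_n$, $C_n/P_1$ and $G_2/P_1$ are regarded as homogeneous under $D_{n+1}$, $A_{2n-1}$ and $B_3$.

\subsection{The lower bound}

\st{Lemma 4}{Let $j_0=i,j_1,\dots,j_a$ be a path in the diagram. Suppose that $j_0,\dots,j_{a-1}$ form a diagram of type $A$, attached to the rest only by the edge from $j_{a-1}$ to $j_a$. Put $e=-\la\a_{j_{a-1}},\a_{j_a}^\vee\ra$. If a positive coroot $\sum n_j\a_j^\vee$ is not supported on $j_0,\dots,j_{a-1}$, then $e\,n_{j_a}\geq n_i$.}

\dm The reflection in $\a_{j_0}+\cdots+\a_{j_{a-1}}$ sends this coroot to a positive coroot whose coefficient at $j_{a-1}$ is $e\,n_{j_a}-n_i$.

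\st{Proposition 5}{Let $X\neq G_2/P_2$ and $k=\lfloor s/2\rfloor$. One can choose $\delta_1,\dots,\delta_k$ in Lemma 3 so that, for all $m\geq1$:

(i) if $s$ is even, $\dim W_m\leq c(m)-km-1$;

(ii) if $s$ is odd, $W^0_m$ and $W^1_m$ have cost at least $(s+2)m-2$.

In both cases $C^D_l=0$ for $l<sD$, and $n(X,d)\geq s(d+1)$.}

\dm The last sentence follows from Lemmas 2 and 3 and from (3). If $i$ is not an end, it lies on a simple edge, and (i) was proved with Proposition 2.

Suppose that $i$ is an end. Except for $F_4/P_4$, there is a path $j_0=i,\dots,j_k$ of simple edges. Put $\b_a=\a_{j_0}+\cdots+\a_{j_a}$ and $\delta_a=\b_a-\a_i$. Then Lemma 3 applies, and the Weyl group of $L$ induces all permutations of $\b_0,\dots,\b_k$.

TYPES $D$ AND $E$ : The branch node is $j_{k-1}$. The variety $W_m$ is conjugate to the locus where $y_{\b_0},\dots,y_{\b_{k-1}}$ are regular. Let $\Gamma=R_I\setminus\{\b_0,\dots,\b_{k-1}\}$. By Lemma 4, $\la\rho,\g^\vee\ra>k\la\om_i,\g^\vee\ra$ on $\Gamma$. Lemma 1 (ii), with $\kappa$ slightly larger than $k$, gives (i).

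THE CASE OF ODD $s$ : Either the path is the whole diagram, or it is followed by a double edge towards a short root. By Lemma 4 we may take $\Gamma=R_I\setminus\{\b_0,\dots,\b_k\}$ and $\kappa=k+3/2$ in Lemma 1. This gives $\dim W_m^0\leq c(m)-\kappa m$. After exchanging $\b_0$ and $\b_k$, Lemma 1 (iii) with $\b=\b_k$ gives $\dim W^1_m\leq c(m)-\kappa m+1/2$. Both costs are at least $2\kappa m-2=(s+2)m-2$.

THE CASE OF $F_4/P_4$ : In Bourbaki's coordinates $\a_4=\frac12(1,-1,-1,-1)$. Take for the $\delta_a$ the roots $(0,0,0,1)$, $(0,0,1,1)$ and $(0,1,0,1)$. Put
$$\eta_0=\a_4,\quad\eta_1=\a_3+\a_4,\quad\eta_2=\a_2+\a_3+\a_4,\quad\eta_3=\a_2+2\a_3+2\a_4.$$
Let $z_a$ be the coordinate of weight $\om_4-\eta_a$ on the $26$-dimensional representation. View $F_m$ as a set of morphisms, and let $Z\subset F_m$ be defined by the identical vanishing of $z_0$ and $z_1$. A signed permutation of the last three coordinates carries $\{\b_1,\b_2,\b_3\}$ to $\{\eta_0,\eta_1,\eta_2\}$. So $W_m\simeq Z\cap\{z_2=0\}$.

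The only $\g\in R_I$ with $\la\rho,\g^\vee\ra/\la\om_4,\g^\vee\ra<4$ are $\eta_0,\eta_1,\eta_3$, and their ratios are $1,2,3$. Every decomposition of $\eta_3$ into two roots of $R_I$ involves $\eta_0$ or $\eta_1$. So on $Z$ the function $z_3/p_4$ is proportional to the coordinate along $U_{-\eta_3}$. Lemma 1 gives
$$\dim Z\leq c(m)-3m,\qquad\dim Z\cap\{z_3=0\}\leq c(m)-4m.$$
The constant element $x_{\eta_1}(a)$ fixes $x_0$, $z_0$ and $z_1$. It adds a multiple of $z_1$ to $p_4$, and a non-zero multiple of $az_3$ to $z_2$. Hence $U_{\eta_1}$ acts on $Z$ and preserves its components. A component on which $z_2=0$ therefore also has $z_3=0$. It follows that $\dim W_m<c(m)-3m$.

\subsection{Sharpness}

\hd{Proof of Theorem 1 (i)} We use coefficients $\F_2$. Let $\tilde X$ be the circle bundle of the ample generator $h$ of ${\rm Pic}(X)$. If $s=2k$, then $X$ has one Schubert class of codimension $k$ and at least two of codimension $k+1$. If $s=2k+1$, Chevalley's formula shows that $h$ kills the Schubert class of codimension $k+1$ modulo $2$. In both cases the Gysin sequence gives $H_{s+2}(\tilde X)\neq0$. By Proposition 5 for $d=0$, the space $\Omega\simeq\Omega^2\tilde X$ is $(s-1)$-connected. So $H_s(\Omega)\neq0$ by the Hurewicz theorem. This group is a quotient of $C^1_s$, hence $C^1_s\neq0$. We now show that $C^D_{sD}\neq0$ for every $D\geq1$.

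THE CASE OF EVEN $s$ : The piece $W^1_1$ has cost at least $s+1$. Since $C_s^1\neq0$, we must have $\dim W_1^0=c(1)-k-1$. Let $Z\subset M_D$ be the closed subvariety on which $y_i,y_{\b_1},\dots,y_{\b_k}$ vanish identically. It lies in $M_D^-$, and its dimension is exactly $c(D)-kD$. With $b=2c(D)-sD$, we get $H_c^b(Z)\neq0$. The complement of $Z$ is a union of strata, so Lemma 2 gives $H_c^{b+1}(M_D^-\setminus Z)=0$. Hence $C^D_{sD}=H^b_c(M_D^-)$ surjects onto $H_c^b(Z)$.

THE CASE OF ODD $s$ : By Proposition 5 (ii), a stratum with a pole of weight at least two contributes only in degrees at least $sD+2$. So $C^D_{sD}$ can be computed on the open set where the $D$ poles are distinct. This set is a bundle over the configuration space of $\C$ with fibre $F_1^D$, and the monodromy permutes the factors. By (2), $C^D_{sD}={\rm Sym}^D(C^1_s)\neq0$. Since $A\subset M_1$ is contractible, this group is spanned by products of classes of $H_s(F_1)$. So it lies in the image of $H_{sD}(M_D)$.

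To conclude, put $D=d+1$ and consider the exact sequence
$$H_{sD+1}(\Omega,M_D)\longrightarrow C^D_{sD}\longrightarrow H_{sD}(\Omega,M_d).$$
If $s\geq2$, the first group is zero. If $s=1$, it is a quotient of $C^{D+1}_{D+1}$. It then consists of absolute classes, so the first arrow is zero. In both cases $H_{sD}(\Omega,M_d)\neq0$.

\subsection{The case of $G_2$}

\hd{Proof of Theorem 1 (ii)} Take $k=0$ in Lemma 3. By Lemma 4 we may take $\Gamma=R_I\setminus\{\a_i\}$ and $\kappa=4/3$ in Lemma 1. So $W_m^0$ has cost at least $2m$, and $W_m^1$ has cost at least $2m+1$ for $m\geq2$.

The variety $F_1$ is the punctured cone over a twisted cubic, $(\C^2\setminus0)/\mu_3$, and $\chi$ is the cube of a coordinate. The circle bundle $\tilde X$ is the quotient of the compact group $G_2$ by an $SU(2)$ of Dynkin index $3$. Hence $\pi_3(X)=\Z/3$, $\pi_4(X)=0$ and $\pi_5(X)=\Z/2$. By Proposition 2 (i), the maps $\pi_1(M_D)\to\pi_1(M_{D+1})$ are onto for $D\geq1$, so all these groups are $\Z/3$. It therefore suffices to use rank one local systems over algebraically closed fields, given by a cube root of unity $\zeta$.

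If $\zeta=1$ and the characteristic is not $3$, then $F_1$ is a homology $3$-sphere. Formula (2) then gives $C^D_l=0$ for $l<2D$, which is enough. From now on we assume $1+\zeta+\zeta^2=0$.

THE BRAID GROUPS : Let the generators of the braid group ${\rm Br}_a$ act by $-\zeta$. Then $H_l({\rm Br}_a)$ is the part of weight $a$ of ${\rm Ext}^{a-l}$ of the ground field over the algebra of $\zeta$-divided powers, compatibly with products ([C], [ETW]). This algebra is the tensor product of a truncated polynomial algebra with $x^3=0$ and of ordinary divided powers on a generator of weight $3$. Consequently:

\noindent- the groups $H_*({\rm Br}_{3r+2})$ vanish;

\noindent- the map $H_*({\rm Br}_{3r})\to H_*({\rm Br}_{3r+1})$ is bijective, and the first non-zero degree is $r$.

\noindent Put $b(3r)=4r$, $b(3r+1)=4r+1$ and $b(3r+2)=\infty$.

THE STRATA : Call a pole \textit{ordinary} if it has weight one and non-zero residue, and \textit{special} otherwise. The ordinary principal parts form $\C^*\times\C$.

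The line $\p^1\subset X$ attached to $\a_i$ gives maps $M_D(\p^1)\to M_D$, compatible with $S_i$. They are onto on $\pi_1$, since this holds for $D=1$. The group $\pi_1(M_D(\p^1))=\Z$ is detected by the resultant. It is generated by the rotation of one residue, and also by the exchange of two poles with equal residues. So the open stratum, where all poles are ordinary, contributes $H_{l-D}({\rm Br}_D)$ in degree $l$; the sign in $-\zeta$ comes from permuting the factors ${\bf R}\times[0,1]$ in (2). This contribution is the whole of the group $C_l^D(\p^1)$.

For another stratum, fix the special poles and join them to infinity by disjoint rays. Stratify by the number of ordinary poles on each ray. The remaining $a$ ordinary poles move in a space homeomorphic to $\C$. A pole on a ray raises the degree by $2$: once for its residue and once for the real codimension of the ray. A special pole of weight $m$ raises it by at least $2m$. So the stratum contributes only in degrees at least
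$$b(a)+2(D-a)\quad\hbox{for some }a<D.\eqno(4)$$
If $D\not\equiv2\pmod3$, it follows that $C^D_l=0$ for $l<b(D)$, and that $C^D_{b(D)}$ is a quotient of $C^D_{b(D)}(\p^1)$. If $D=3r+2$, it follows that $C^D_l=0$ for $l<4r+3$.

THE CASE $\zeta\neq1$ : Suppose that a stratum has a principal part in $W^0_m$, with $m=1$ or $2$. Rotating this principal part by $\om_i^\vee(S^1)$ preserves $\chi$. Splitting the pole shows that the monodromy along the orbits is $\zeta^{\pm m}\neq1$. So the stratum contributes nothing. By (4), these were the only strata with a special pole that could contribute in degree $b(D)+1$, or in degree $4r+3$ when $D=3r+2$. Hence $C^D_{b(D)}\neq0$ for $D\not\equiv2$, and $C^{3r+2}_{4r+3}=0$.

THE CASE OF CHARACTERISTIC 3 : By universal coefficients over $\Z[e^{2\pi\sqrt{-1}/3}]$, we still have $C^D_{b(D)}\neq0$ for $D\not\equiv2$. These groups consist of absolute classes, because $H_*(M_{D-1}(\p^1))\to H_*(M_D(\p^1))$ is injective for constant coefficients [CCMM]. We claim that $C^{3r+2}_{4r+3}=0$.

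For $r=0$, the pair $(\Omega,M_1)$ is $2$-connected and its $\pi_3$ is a quotient of $\Z/2$. So $H_3(\Omega,M_1)=0$. The group $H_4(\Omega,M_2)$ is a quotient of $C_4^3$, so it maps to zero in $C^2_3$. Hence $C_3^2=0$.

For general $r$, let $V\subset M_{3r+2}$ be the open set where the total weight of the poles is $3r$ in $\re t<0$ and $2$ in $\re t>0$. The open stratum contributes nothing, either in $M_{3r+2}$ or in $V$. By (4), degree $4r+3$ is reached only by the stratum with one special pole of weight one. Its contribution is a quotient of $H_r({\rm Br}_{3r+1})=H_r({\rm Br}_{3r})$, so it comes from $V$. Thus $H_{4r+3}(V,V\cap A)$ surjects onto $C^{3r+2}_{4r+3}$. As in (2), $H_*(V,V\cap A)=C_*^{3r}\otimes C_*^2$, which vanishes below degree $4r+4$. This proves the claim.

CONCLUSION : The lower bounds now follow from (3). For $d=3r$, the later steps have no homology in degrees up to $4r+2$. So $H_{4r+1}(\Omega,M_d)=C_{4r+1}^{3r+1}\neq0$. In characteristic $3$, the group $H_{4r+5}(\Omega,M_{3r+3})$ is a quotient of $C^{3r+4}_{4r+5}$, so it consists of absolute classes. Hence $C^{3r+3}_{4r+4}$ injects into $H_{4r+4}(\Omega,M_{3r+2})$. We obtain a class in $H_{4r+4}(\Omega)$ which comes neither from $M_{3r+2}$ nor from $M_{3r+1}$. This settles $d=3r+1$ and $d=3r+2$.

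\section{Varieties of higher Picard number}

\subsection{Reduction to a Borel subgroup}

We add a superscript to indicate the parabolic subgroup. An \textit{extension} of a class $d$ on $X$ is a class $\tilde d$ on $G/B$ which agrees with $d$ on $I$ and satisfies $\la\a_j,\sum_l\tilde d_l\a_l^\vee\ra\geq0$ for $j\notin I$. Adding multiples of the sum of the positive coroots of $L$ gives extensions whose new coordinates are arbitrarily large.

\st{Proposition 6}{Fix $d$ and an integer $l$. If the new coordinates of an extension $\tilde d$ are large enough, then
$$\min(n(G/B,\tilde d),l)=\min(n(X,d),l),$$
and $\nu_i^B(\tilde d)\geq\min(\nu_i^P(d),l)$ for $i\in I$.}

\dm Put $Y=P/B$ and $N_L=N^-\cap L$. Let $J_0\subset N_L(\C(t))$ be the group of elements equal to $1$ at infinity. For an integer $a>0$, let $J\supset J_0$ be the group of elements whose coordinate along each root $-\g$ is $O(t^{a\,{\rm ht}\g})$ at infinity. Then $J=HJ_0$, where $H=J\cap N_L(\C[t])$ is a finite-dimensional affine space.

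Let $E$ be the set of morphisms $\varphi=uwB:\C\to G/B$ of degree $\tilde d$ with poles in the open unit disc, where $u\in U(\C(t))$, $u(\infty)=1$ and $w\in J$. The factor $h\in H$ of $w$ and the point $[\varphi]$ identify $E$ with $H\times M'^B_{\tilde d}$. The projection $E\to M'_d$, $\varphi\mapsto ux_0$, preserves $\chi_i$ for $i\in I$. For fixed $h$ it is the natural projection followed by the automorphism $f\mapsto[hf]$. It is a submersion, because the relative tangent bundle of $G/B\to X$ pulls back to an extension of line bundles of non-negative degrees.

We describe its fibre over $f=ux_0$. Choose $g\in G(\C[t])$ with $gx_0=f$. Write $g=ubu^+$, with $b\in L(\C(t))$ and $u^+$ in the unipotent radical of $P$. Multiplying $g$ on the right by an element of $L(\C[t])$, we may assume that $b=b_Nb_T$, with $b_N\in N_L(\C(t))$ and $b_T\in T(\C(t))$. The lifts of $f$ are the $g\psi$, with $\psi:\C\to Y$, and for $j\notin I$ we have
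$$p_j(g\psi)=\om_j(b_T)\,p_j(\psi).$$
The $\om_j(b_T)$ are polynomials which vanish only at poles of $f$. Their degrees are at most those of the lift $uB$, so they are bounded independently of $f$. Hence the degree $e$ of $\psi$ is uniformly large.

For $\psi=w'B$, the condition $w\in J$ says that $w'$ lies in a fixed left coset of $b_T^{-1}Jb_T$. Choose $a$, depending only on $d$, so that this group always contains $J_0$. The coset is then $H'J_0$, where $H'$ is an affine space of polynomial elements. So the fibre is $H'\times M'_e(Y)$.

Let $E'$ be the pull-back to $M'_d$ of the fibration $\D_{\tilde d}(G/B)\to\D_d(X)$. Restriction to the disc gives a map $E\to E'$ over $M'_d$. On the fibres over $f$, multiplication by $g$ identifies it with $H'\times M'_e(Y)\to\D_e(Y)$. By (S), this map is as highly connected as we wish.

The same then holds for $E\to E'$, over any open subset of $M'_d$. Indeed, consider the pairs formed by a point of $E$ and a path from its image inside a fibre of $E'$. This space retracts onto $E$. Its end-point map to $E'$ is a Serre microfibration, since $E\to M'_d$ is a submersion, and its fibres are the homotopy fibres of the maps above. A Serre microfibration with $l$-connected fibres is $(l+1)$-connected ([GRW], Proposition 2.6).

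Finally, $E'\to\D_{\tilde d}(G/B)$ has the same homotopy fibre as $M'_d\to\D_d(X)$. This gives the first assertion. The second follows from the Serre spectral sequence of $E'$ over the pair $(M'_d,A_i\cap M'_d)$.

\subsection{The case of a Borel subgroup}

Let $P=B$. Each $f\in M_d$ has a unique lift $g\in G(\C[t])$ with Gauss decomposition $g=uhu^+$, where $u\in N^-(\C(t))$ and $u^+\in N(\C(t))$ are equal to $1$ at infinity and the $\om_j(h)=p_j$ are monic. This identifies $M_d$ with the variety of such $g$ (see [KPW], \S2). Transposition defines an involution $\iota$ of $M_d$ which fixes the $p_j$. Put $y_j^+=y_j\circ\iota$, $\chi_j^+=\chi_j\circ\iota$, $A_j^+=\iota A_j$ and $S_j^+=\iota S_j\iota$.

\st{Proposition 7}{For $j\neq i$, the map $S_j^+$ preserves $\chi_i$. For any local system on $M_{d+\ve_j}$, the induced map $H_l(M_d,A_i)\to H_l(M_{d+\ve_j},A_i)$ is injective for $l<d_i+d_j$.}

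\dm The transpose of Proposition 3 is an isomorphism $M_d\times\C\simeq\{\chi_j^+=1\}$. It multiplies $g$ on the right by elements fixing $v_i$, and on the left by an element of $N^-(\C[t])$. So it changes $y_i$ by a polynomial vanishing at infinity, that is, by zero. The group $\om_j^\vee(\C^*)$ scales $\chi_j^+$ and fixes $\chi_i$. Hence $(M_d,A_i)$ is equivalent to the pair $(A_j^+,A_j^+\cap A_i)$ in $M_{d+\ve_j}$. It is therefore enough to prove, for every class $d$, that
$$H_l(M_d,A_i\cup A_j^+)=0\quad\hbox{for }l<d_i+d_j.$$

We repeat the proofs of Lemmas 2 and 3, with $Z^-$ now defined by $\re\chi_i\leq0$ and $\re\chi_j^+\leq0$. Fix the $p_j$, and hence $h$. At a pole, the class of $u^+$ in $N(\K)/N(\O)$ is determined by the principal part of $u$ and the condition $uhu^+\in G(\O)$. So conjugating this principal part by an $\O$-point of the adjoint torus also conjugates the class of $u^+$. Thus $\om_i^\vee(\O^\times)$ multiplies the polar part of $y_i$ by units and fixes that of $y_j^+$, and $\om_j^\vee(\O^\times)$ does the opposite.

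We can therefore treat the two functions one after the other. Formula (2) holds, and the pieces where $y_i$ or $y_j^+$ has a multiple pole have infinite cost. By Lemma 1 (i), a piece where $e$ of these two functions have a simple pole has cost at least $2|m|-2+e$. If $|m|\geq2$, this is at least $|m|$. If $m=\ve_i$, then $y_i$ has a pole, and by symmetry $y_j^+$ has a pole if $m=\ve_j$. So the cost is always at least $m_i+m_j$.

\st{Proposition 8}{Let $d$ be a class on $G/B$ with all $d_j\geq1$. Let $Q\supset B$ be the parabolic subgroup defined by a proper subset $I'$ of the nodes, and let $i\in I'$. Then
$$\nu_i^B(d)\geq\min\Big(\nu_i^Q(d|_{I'}),\ d_i+\min_{j\notin I'}d_j\Big).$$}

\dm Use the maps $S_j^+$, $j\notin I'$, to pass from $d$ to a large extension of $d|_{I'}$, and apply Propositions 7 and 6. This proves the vanishing for every local system which extends along these maps. In particular it proves it for constant coefficients, even when some $d_j$ are zero.

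It remains to see that the $S_j^+$ are bijective on $\pi_1$. Order the nodes, long ones first, so that each node $i$ after the first has an earlier neighbour $j$ with $\la\a_i,\a_j^\vee\ra=-1$. Raise the coordinates from $0$ to $1$ in this order. The first step gives $\C\times\C^*$. At each later step, apply the result for constant coefficients with $I'$ the complement of $j$, together with Proposition 2 (ii). It shows that the step is onto on $H_1=\pi_1$. So $\pi_1(M_{(1,\dots,1)})$ is cyclic. From there on, all the $S_j$ and $S_j^+$ are onto on $\pi_1$, by Proposition 2 (i). By (S), the limit is $\pi_3(G/B)=\Z$. So all these groups are $\Z$ and all these maps are bijective.

\hd{Application : proof of Theorem 2} By Proposition 6, we may replace $X$ by $G/B$ and $d$ by a large extension. This changes neither $n_0$ nor $n_1$.

(i) Consider a step from $d'-\ve_i\geq d$ to $d'$. Section 3 gives $\nu_i^{P_i}(d'_i)\geq n(G/P_i,d_i)$. So Proposition 8, with $Q=P_i$, gives $\nu_i^B(d')\geq\min(n_0,n_1)$. The lower bound follows from (3).

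Suppose now that $n_0=n(G/P_i,d_i)\leq n_1$. Let $d'\geq d$ be a large extension of the class $d_i$ on $G/P_i$. By Proposition 6, $H_{n_0}(\Omega,M_{d'})\neq0$ for some local system. We have just seen that $H_{n_0-1}(M_{d'},M_d)=0$. So $H_{n_0}(\Omega,M_d)$ surjects onto this non-zero group.

(ii) Put $\delta=\min d_j$. The coordinates at the ends of the diagram are large. Choose $i$ with $d_i=\delta$; in types $B$ and $C$, take the one closest to the double edge. Every other node $j$ with $d_j=\delta$ is joined by a simple edge to a node $j'$ farther from $i$. Raise these coordinates $d_j$ to $\delta+1$, beginning with those farthest from $i$. When $j$ is raised, the coordinate at $j'$ is already at least $\delta+1$. Apply Proposition 8, with $I'$ the complement of $j'$, and Proposition 2 (ii). They show that this step has no relative homology below degree $2\delta+2$.

The resulting class $d'$ satisfies $n_0=2\delta+2\leq n_1$. So $n(G/B,d')=2\delta+2$ by (i). The exact sequence of the triple $(\Omega,M_{d'},M_d)$ gives the same value for $d$.

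\hd{Remark 2} The hypothesis $n_0\leq n_1$ cannot be removed. For $SL_3/B$ and $d=(1,1)$ we have $n_0=6$ and $n_1=3$. A based curve is given by nowhere vanishing vectors $(t-a,q,z)$ and $(t-a',q',-z)$ with $qq'+z(a-a')=0$. This forces $z\neq0$, so $M_d\simeq\C^*\times\C^3$. Since $\pi_3(\Omega^2_dX)=\pi_5(SU(3))=\Z$, we get $n(X,d)=3$.

\section*{References}
\begingroup\parindent=0pt\parskip=3pt

[BEMSV] Bryan J., Elek B., Manners F., Salafatinos G., Vakil R. : The motivic class of the space of genus $0$ maps to the flag variety, arXiv:2601.07222.

[BFGM] Braverman A., Finkelberg M., Gaitsgory D., Mirkovi\'c I. : Intersection cohomology of Drinfeld's compactifications, Selecta Math. 8 (2002).

[BHM] Boyer C.P., Hurtubise J.C., Milgram R.J. : Stability theorems for spaces of rational curves, Internat. J. Math. 12 (2001), arXiv:math/9903099.

[BHMM] Boyer C.P., Hurtubise J.C., Mann B.M., Milgram R.J. : The topology of the space of rational maps into generalized flag manifolds, Acta Math. 173 (1994).

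[BV] Bryan J., Vakil R. : Based maps to Lagrangian Grassmannians, quivers, and Bott periodicity, arXiv:2607.10956.

[C] Callegaro F. : The homology of the Milnor fiber for classical braid groups, Algebr. Geom. Topol. 6 (2006).

[CCMM] Cohen F.R., Cohen R.L., Mann B.M., Milgram R.J. : The topology of rational functions and divisors of surfaces, Acta Math. 166 (1991).

[ETW] Ellenberg J.S., Tran T., Westerland C. : Fox-Neuwirth-Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields, arXiv:1701.04541.

[FGV] Frenkel E., Gaitsgory D., Vilonen K. : Whittaker patterns in the geometry of moduli spaces of bundles on curves, Ann. of Math. 153 (2001).

[Gr] Gravesen J. : On the topology of spaces of holomorphic maps, Acta Math. 162 (1989).

[GRW] Galatius S., Randal-Williams O. : Homological stability for moduli spaces of high dimensional manifolds I, J. Amer. Math. Soc. 31 (2018).

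[Gu] Guest M.A. : Topology of the space of absolute minima of the energy functional, Amer. J. Math. 106 (1984).

[Ki] Kirwan F. : On spaces of maps from Riemann surfaces to Grassmannians and applications to the cohomology of moduli of vector bundles, Ark. Mat. 24 (1986).

[KP] Kim B., Pandharipande R. : The connectedness of the moduli space of maps to homogeneous spaces, arXiv:math/0003168.

[KPW] Kamnitzer J., Pham K., Weekes A. : Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians, Adv. Math. 399 (2022), arXiv:2009.11791.

[MM] Mann B.M., Milgram R.J. : Some spaces of holomorphic maps to complex Grassmann manifolds, J. Differential Geom. 33 (1991).

[MV] Mirkovi\'c I., Vilonen K. : Geometric Langlands duality and representations of algebraic groups over commutative rings, Ann. of Math. 166 (2007).

[P] Perrin N. : Courbes rationnelles sur les vari\'et\'es homog\`enes et une d\'esingularisation plus fine des vari\'et\'es de Schubert, arXiv:math/0003199.

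[S] Segal G. : The topology of spaces of rational functions, Acta Math. 143 (1979).

[T] Thomsen J.F. : Irreducibility of $\overline M_{0,n}(G/P,\beta)$, Internat. J. Math. 9 (1998).

\endgroup
\end{document}
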